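\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand\R{\mathbb R}
\newcommand\dd{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title[Meander diagrams of subexponential size]{Meander diagrams of knots and spatial graphs: a subexponential bound on the number of crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belousov and Malyutin proved that every spatial graph has a meander diagram. Even for knots, the known bounds on the size of such a diagram are exponential in the crossing number. We prove that a spatial graph with at most $n$ edges, at most $n$ crossings, and no unknotted loops has a meander diagram with $\exp(O(\sqrt{n\ln n}))$ crossings. In particular, the straight, meander, and potholder crossing numbers of a knot are subexponential in its crossing number, which answers a question of Owad. The restriction on loops is necessary: two unknotted loops may require exponentially many crossings.
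\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number of crossings needed to draw a knot or a spatial graph with arcs that do not cross themselves (\emph{simple} arcs). A knot diagram is \emph{semi-meander} if it is a union of two simple arcs. It is \emph{meander} if, moreover, the two points where these arcs join are on the boundary of its convex hull. Belousov and Malyutin~\cite{BM18} extended both notions to spatial graphs, and their main theorem says that every spatial graph has a meander diagram. It gives no estimate of the size of this diagram. We consider three questions.
\begin{itemize}
\item[(Q1)] Does every knot with crossing number $n$ have a semi-meander, or even a meander, diagram with $2^{o(n)}$ crossings?
\item[(Q2)] Is the same true for spatial graphs without unknotted loops?
\item[(Q3)] Is it true for all spatial graphs?
\end{itemize}

The existence of semi-meander diagrams of knots goes back to Hotz~\cite{Hot60}, and that of meander diagrams to Adams, Shinjo, and Tanaka~\cite{AST11}; see~\cite{BM18} for the history. The least number of crossings in a semi-meander diagram is the \emph{straight number} of Owad~\cite{Owa18}, who bounded it by $2^{n-1}-1$ and asked for a non-exponential bound. Even-Zohar, Hass, Linial, and Nowik~\cite{EHLN19} asked how many crossings a meander diagram needs. The base of the exponential was lowered to $\sqrt3$ and then to $\sqrt[4]{8}$ (see~\cite{Bel18} and the account and correction in~\cite{Bel23}). The best estimates we know of are due to Belousov~\cite{Bel23}: for $n>10$ there is a semi-meander diagram with at most $0.31\cdot1.558^{\,n}$ crossings, and a meander diagram with at most four times as many. For virtual knots, a bound $\sqrt3^{\,n}$ is given in~\cite{BCMS24}. We know of no published estimate for spatial graphs.

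Thus all previous bounds are exponential. Below we answer (Q1) and (Q2) in the affirmative and (Q3) in the negative. To state the results, we recall the terminology of~\cite{BM18}.

\subsection*{Spatial graphs}
A \emph{spatial graph} is a finite graph tamely embedded in $\R^3$ and considered up to ambient isotopy. Multiple edges and loops are allowed. A loop is \emph{knotted} or \emph{unknotted} according to the knot type of its closure. A diagram of a spatial graph is \emph{semi-meander} if every knotted loop is divided by a point into two simple arcs and no other edge crosses itself. It is \emph{meander} if, in addition, the vertices and the dividing points are on the boundary of its convex hull.

\begin{thm}\label{th:main}
Put $\kappa=\sqrt{6\ln3}<2.57$.
\begin{itemize}
\item[(a)] Let $G$ be a spatial graph without unknotted loops that has at most $n$ edges and a diagram with at most $n$ crossings. Then $G$ has a meander diagram with at most
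\[
\exp\bigl((2\kappa+o(1))\sqrt{n\ln n}\bigr)
\]
crossings.
\item[(b)] Every knot with crossing number at most $n$ has a meander diagram with at most
\[
\exp\bigl((\kappa+o(1))\sqrt{n\ln n}\bigr)
\]
crossings.
\end{itemize}
Here $o(1)$ depends only on $n$ and tends to zero as $n\to\infty$.
\end{thm}

Part~(a) extends to all spatial graphs, with the same proof, if unknotted loops may also be drawn as two simple arcs. With the definition as it stands, it does not.

\begin{thm}\label{th:loops}
For every $k\ge1$ there is a spatial graph consisting of two disjoint unknotted loops that has a diagram with $4k+4$ crossings, while each of its semi-meander diagrams has at least $2^{k-1}$ crossings.
\end{thm}

The proof of Theorem~\ref{th:main} alternates two operations. The first, \emph{sliding}, is a version of Ozawa's move~\cite{Oza07,AST11}, which also underlies the earlier bounds. It removes one unwanted crossing by dragging a strand along an arc, and so copies the crossings of that arc. The second, \emph{folding}, packs the accumulated crossings into a few boxes with relatively few strands between them. Later slidings pass over or under the boxes and never copy their contents. Folding appears to be new. It was suggested by the standardness of bridge positions of the unknot (Otal~\cite{Ota82}), and the diagrams it produces resemble those of Makanin~\cite{Mak89} and the potholders of~\cite{EHLN19}. To bring the vertices to the convex hull we use the move of~\cite{BM18}. Theorem~\ref{th:loops} is a short deduction from a theorem of Hass, Snoeyink, and Thurston~\cite{HST03}.

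Section~\ref{sec:main} contains the proof of Theorem~\ref{th:main}. Section~\ref{sec:remarks} collects consequences for potholder diagrams and for diagrams made of few simple arcs, and says what remains open. Theorem~\ref{th:loops} is proved in Section~\ref{sec:loops}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We draw diagrams on the sphere $S^2=\R^2\cup\{\infty\}$. An orientation-preserving homeomorphism of $S^2$ does not change the spatial graph that a diagram represents. We assume that there are no isolated vertices, since these can be put back at the very end.

A diagram is \emph{colored} if a closed subarc in the interior of every edge is painted blue and the rest of the graph is painted red. The endpoints of the blue arcs, called \emph{tips}, must not be crossings. If the graph has $e$ edges, its red part is a union of $2e$ \emph{legs}, each running from a vertex to a tip. A crossing is \emph{red}, \emph{blue}, or \emph{mixed} according to the colors of its two branches. The main work is in the following proposition, in which all loops are allowed.

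\begin{prop}\label{pr:colored}
Let $G$ be a spatial graph with $e\ge1$ edges that has a diagram with $n$ crossings, and put $s=2n+2e$. For every integer $L\ge1$, the graph $G$ has a colored diagram in which all crossings are mixed and their number is at most
\[
200\,s^2\,3^L\,(8sL)^{n/L}.
\]
\end{prop}

\subsection*{Banded diagrams}
The vertices and the red crossings of a colored diagram are its \emph{nodes}. If there are $r$ red crossings, the nodes cut the red part into $2r+2e$ arcs, the \emph{red segments}. At least one end of every red segment is a node.

\begin{defn}
A \emph{banded diagram} is a colored diagram without blue crossings, together with the following data.
\begin{itemize}
\item A disk $S\subset S^2$, the \emph{band}, identified with $[0,1]\times[-1,1]$. It contains the blue part in its interior and contains no node. Its \emph{long sides} are $[0,1]\times\{\pm1\}$.
\item Finitely many disjoint rectangles $[u,u']\times[-1,1]$ in $S$, the \emph{boxes}. Two of them, the \emph{end boxes}, contain the two ends of $S$. The others are \emph{inner}.
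\end{itemize}
The following conditions must hold.
\begin{enumerate}
\item Between two consecutive boxes, the blue part consists of segments $[u,u']\times\{t\}$ running from one box to the other. The red part there consists of segments $\{u\}\times[-1,1]$, called \emph{passages}. A passage goes either over all of these blue segments or under all of them; this is its \emph{sign}. (If there are no blue segments, a sign is assigned arbitrarily.)
\item The end boxes contain nothing red. The red part of an inner box is one simple arc. It joins the two long sides, or one long side and a tip, and otherwise lies in the interior of the box.
\end{enumerate}
\end{defn}

Order the passages along $S$. A \emph{run} is a maximal sequence of consecutive passages that have the same sign and have no box between them. We use six parameters:
\begin{center}
\begin{tabular}{cl}
$r$ & the number of red crossings,\\
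$b$ & the number of boxes,\\
$p$ & the number of passages,\\
$q$ & the number of runs (so $q\le p$),\\
$w$ & the largest number of blue segments between consecutive boxes,\\
$c$ & the total number of crossings inside the boxes.
\end{tabular}
\end{center}
The diagram has at most $r+c+wp$ crossings. The boxes and the passages cut the rest of $S$ into $p+b-1$ rectangles, which we call \emph{pieces}.

\begin{lem}\label{lem:tree}
For every banded diagram there is a tree $Y\subset S^2$ that contains all nodes, meets the red part nowhere else, misses the boxes, and meets each piece in at most one segment $\{u\}\times[-1,1]$.
\end{lem}

\begin{proof}
Call the components of the complement of the union of $S$ and the red part \emph{regions}, and choose a point in each. Join every node, through each of its corners, to the point in the adjacent region. Across every piece, join the points in the regions on its two sides. This gives a graph embedded in $S^2$.

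This graph is connected. Indeed, any two regions are joined by a path that crosses only pieces and red segments. From either side of a red segment one can walk alongside it to a node, going around the boxes on the way, and such a walk crosses only pieces. Let $Y$ be a spanning tree.
\end{proof}

\begin{lem}\label{lem:start}
Under the assumptions of Proposition~\ref{pr:colored}, the graph $G$ has a banded diagram with $r=n$, $w=1$, $c=0$, $b\le2s$, and $p\le2s$.
\end{lem}

\begin{proof}
Regard the given diagram as entirely red; its nodes cut it into $2n+e$ arcs. The proof of Lemma~\ref{lem:tree}, with no band present, gives a tree that meets the diagram exactly in the nodes. The boundary of a thin regular neighborhood of this tree meets the diagram in $2(2n+e)\le2s$ points, and it meets every edge. Remove from this curve a small arc that misses the diagram, and call the remaining arc $\delta$.

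On each edge choose one point of intersection with $\delta$. Near this point, deform the edge by a plane isotopy so that it arrives at $\delta$, follows $\delta$ for a short distance, and leaves on the other side. Paint the part lying on $\delta$ blue. Let $S$ be a thin neighborhood of $\delta$, with small boxes at its ends and around the tips. Then $b=2e+2\le2s$.
\end{proof}

\subsection*{Sliding and folding}
In the next two lemmas, primes denote the parameters of the new diagram.

\begin{lem}[Sliding]\label{lem:slide}
If $G$ has a banded diagram with $r>0$, then it has one with $r'=r-1$, with the same $b$, $w$, and $c$, and with
\[
p'+b\le3(p+b),\qquad q'\le q+2b.
\]
\end{lem}

\begin{proof}
Take a leg that passes through a red crossing, and follow it from its tip to the first red crossing $a$. Let $J$ be the red segment traversed, and let $\rho$ be the branch at $a$ transverse to $J$. Suppose that $\rho$ is the upper branch; the other case is symmetric.

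Let $J^*$ be the union of $J$ and the boxes that it meets. By condition~(2), the set $J^*$ is contractible and contains no red points outside $J$. Replace a short part of $\rho$ at $a$ by the arc $\rho'$ that goes around $J^*$ along the boundary of a thin regular neighborhood. The interior of $\rho'$ misses the red part. It crosses $S$ once on each side of every passage contained in $J$, and once on each side of every box met by $J$. Give the new passages of the first kind the sign of the adjacent passage of $J$. Let those of the second kind go over the blue segments.

This replacement is an isotopy of $G$. Namely, pull a narrow finger out of $\rho$ along $J$, keeping it immediately above $J$ outside the boxes. At each box, raise the finger above the contents of the box and widen it until its projection covers the box. The finger is an embedded disk that meets $G$ only in the replaced part of $\rho$, and the rest of its boundary projects to $\rho'$.

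The crossing $a$ has disappeared, and the blue part and the boxes are unchanged. There are at most $2p$ new passages of the first kind, and each of them joins an existing run. There are at most $2b$ of the second kind. Each of these is adjacent to a box, so it adds at most one run.
\end{proof}

Under repeated sliding, $p$ may grow exponentially, but $q$ grows only linearly. The point of the next lemma is that the new value of $w$ depends on $q$ and not on $p$.

\begin{lem}[Folding]\label{lem:fold}
If $G$ has a banded diagram with at most $s$ red segments, then it has one with
\[
r'=r,\qquad b'\le s+2,\qquad p'\le s,\qquad w'\le(b+q)\,w,
\]
\[
c'\le c+24\,s\,(p+b)(b+q)\,w.
\]
\end{lem}

\begin{proof}
Let $Y$ be a tree given by Lemma~\ref{lem:tree}. We proceed in five steps.

\smallskip\noindent\emph{Step 1. Hinges.}
We choose disjoint rectangles $[u,u']\times[-1,1]$ in $S$, called \emph{hinges}, that miss $Y$, the passages, and the end boxes. The parts into which they cut $S$ are called \emph{flaps} and are labeled alternately \emph{upper} and \emph{lower}. We require that every inner box, slightly lengthened, be a hinge. We also require that the blue segments go over every passage in an upper flap and under every passage in a lower flap.

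To achieve this, travel along $S$, change the label at every inner box, and insert an additional hinge just before a run whenever the current label is wrong for that run. The number $h$ of hinges satisfies $1\le h\le b+q$. The end boxes lie in the first and last flaps.

\smallskip\noindent\emph{Step 2. Separating the band from the nodes.}
Root $Y$ at a node. Among the places where $Y$ crosses $S$, take one such that the subtree $Y'$ beyond it does not meet $S$ again. Pull the short part of $S$ at this place across a thin neighborhood of $Y'$. Pull it over that neighborhood if it lies in an upper flap, and under it otherwise. The neighborhood contains nothing of the diagram except short red arcs at nodes. Hence this is an isotopy of $G$, the band remains embedded, and the requirements of Step~1 still hold. At most $2s$ passages are created, one for each end of a red segment at a node of $Y'$.

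After at most $p+b$ such moves, $S$ misses $Y$. Let $P$ be the number of passages plus the number of boxes at this moment. Then
\begin{equation}\label{eq:P}
P\le(2s+1)(p+b)\le3s(p+b).
\end{equation}

The complement of a thin open regular neighborhood of $Y$ is a disk $\Delta$ that contains $S$ in its interior and contains no node. Every red segment meets $\Delta$ in one arc, which we call a \emph{row}. The rows are simple and pairwise disjoint. Their endpoints on $\dd\Delta$ are called \emph{feet}. A row either has two feet, or has one foot and ends at a tip.

\smallskip\noindent\emph{Step 3. Straightening the band.}
In the rectangle $Q=[-\frac14,\frac14]\times[1,2]$ of the $xy$-plane, take $h$ disjoint thin horizontal strips, the \emph{rails}, which run from the left side to the right side. Take the parts $|x|\le\frac18$ of the rails and connect consecutive ones alternately at their right and left ends. We call the resulting band the \emph{snake}. The rest of the rails consists of $2h$ strips, the \emph{extensions}, leading from the snake to $\dd Q$.

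We claim that there is an orientation-preserving homeomorphism $\Delta\to Q$ with the following properties.
\begin{itemize}
\item[(i)] It takes $S$ to the snake and the $j$th hinge to a short central rectangle of the $j$th rail from the bottom. The blue segments in the hinges, outside the boxes, become horizontal. The upper flaps go to the right and the lower flaps to the left.
\item[(ii)] It takes all feet to the bottom side of $Q$.
\item[(iii)] Outside the boxes, the rows cross the rails transversely, at most $P+2h(3P+s)$ times in all.
\end{itemize}
Let the snake start on the left if the first flap is lower, and on the right otherwise. Define the homeomorphism on $S$ so that it preserves orientation, (i) holds, and no passage is at a corner of the snake. This determines the $2h$ places on $\dd S$ where the preimages of the extensions must start. Let $o\in\dd S$ be a point that is taken to the lower side of the first rail.

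The band cuts the rows into at most $P+s$ arcs lying outside $S$. These arcs divide $\Delta\setminus S$ into parts. Passing through as few of the parts as possible, we find an arc $\tau$ from $\dd S\setminus\{o\}$ to $\dd\Delta$ that crosses each of these arcs at most once. From each of the $2h$ starting places draw a thin strip that runs alongside $\dd S$ to $\tau$, in the direction that avoids $o$, and then alongside $\tau$ to $\dd\Delta$. The strips can be nested so as to be disjoint. Since the rows meet $\dd S$ in at most $2P$ points, each strip is crossed by the rows at most $2P+(P+s)$ times.

The strips cut $\Delta\setminus S$ into $2h$ disks, and all feet lie on the boundary of the disk adjacent to $o$. Map the strips onto the extensions, and extend the map over the $2h$ disks. The disk adjacent to $o$ goes to the part of $Q$ below the first rail, so we can arrange~(ii). Outside the boxes, a row crosses a rail only at a passage or in an extension. This gives~(iii) and proves the claim.

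Let $f$ be the number of feet, and number them $1,\dots,f$ from left to right. The rest of the diagram lies in the disk $S^2\setminus\Delta$. We may therefore extend the homeomorphism to $S^2$ so that, outside $Q$, the diagram consists of a part in the half-plane $y\le0$, which contains all nodes, and of $f$ straight segments, the \emph{leads}. The $i$th lead joins the $i$th foot to the point $(i,0)$. The \emph{index} of a row is the number of its leftmost foot.

\smallskip\noindent\emph{Step 4. Shearing.}
Lift the diagram to $\R^3$ as follows. Put the row of index $i$ and its leads in the plane $z=i$. Put the lower flaps in the plane $z=0$ and the upper flaps in the plane $z=f+1$. In a hinge without a box, let the blue segments climb from height $0$ to height $f+1$ as $x$ increases. Now consider a hinge with a box whose red arc belongs to the row of index $i$. Let the blue segments climb from $0$ to $i$ before the box and from $i$ to $f+1$ after it. Realize the crossings inside the box by moving its blue arcs up and down within the layer $|z-i|<\frac14$. Finally, lift the part in $y\le0$ in any way that agrees with its crossings and with the heights of the leads. Since the rows are disjoint, Step~1 shows that this lift has the correct over- and undercrossings, so it represents $G$.

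Let $\lambda\colon\R\to\R$ be a nondecreasing piecewise linear function equal to $i$ on $[i-\frac14,i+\frac14]$ for every integer $i$. Let $\mu(y)=\min(1,\max(0,y))$. Apply the ambient isotopy
\[
(x,y,z)\longmapsto\bigl(x+t\,\mu(y)\lambda(z),\,y,\,z\bigr),\qquad 0\le t\le1,
\]
and project to the $xy$-plane again. Write $Q_i=Q+(i,0)$.

The lower flaps stay in $Q_0$, and the upper flaps are translated to $Q_{f+1}$. The row of index $i$ is translated to $Q_i$, together with the boxes that it meets and all their contents. Along a climbing blue segment, $y$ is constant and both $x$ and $z$ increase, so its projection is merely stretched horizontally. Thus the snake is stretched into a long embedded snake reaching from $Q_0$ to $Q_{f+1}$, and there are still no blue crossings. Outside the old boxes, a row meets the blue part only at the translates of the places where it crossed the rails. Each such place gives at most $w$ crossings.

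\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=1.15]
\draw[gray] (-1,.5) rectangle (5,2);
\filldraw[fill=gray!15,draw=gray] (-1,.5) rectangle (.5,2);
\filldraw[fill=gray!15,draw=gray] (.6,.5) rectangle (1.4,2);
\filldraw[fill=gray!15,draw=gray] (1.6,.5) rectangle (2.4,2);
\filldraw[fill=gray!15,draw=gray] (3.5,.5) rectangle (5,2);
\draw[red,thick] (1,0)--(.87,1);
\draw[red,thick] (2,0)--(2,1);
\draw[red,thick] (1.13,1)--(1.13,.85)--(1.33,.85)--(1.33,2.45)--(3,2.45)--(3,0);
\draw[blue,line width=2.2pt] (-.125,1.25)--(4.125,1.25)--(4.125,1.5)--(-.125,1.5)--(-.125,1.75)--(4.125,1.75);
\filldraw[fill=white,draw=black] (.75,1) rectangle (1.25,2);
\filldraw[fill=white,draw=black] (1.75,1) rectangle (2.25,2);
\node at (1,1.5) {$Q_1$};
\node at (2,1.5) {$Q_2$};
\draw[dashed] (-1,0)--(5,0);
\node at (2,-.3) {\small all nodes};
\end{tikzpicture}
\caption{The result of folding, for $h=3$, one row with feet $1,3$, and one row with foot $2$. The new boxes are shaded. The contents of $Q_1$ and $Q_2$ are not shown.}
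\label{fig:fold}
\end{figure}

\smallskip\noindent\emph{Step 5. The new band.}
The projections of the leads may now cross one another, and we correct this (see Fig.~\ref{fig:fold}). If $i$ is an index, the $i$th lead lies in the strip $|x-i|\le\frac14$, and we leave it there. Suppose that the row of index $i$ has a second foot $k>i$. Replace the $k$th lead by the following path in the plane $z=i$. It starts at the foot and goes closely around the lower right corner of $Q_i$. It then follows the line $x=i+\frac13$ to $y=2+k-i$, runs to the right as far as $x=k$, and descends to $(k,0)$.

The half-plane $\{z=i,\ y\ge0\}$ meets the graph only over $Q_i$ and along the $i$th and $k$th leads. The complement of $Q_i$ and the $i$th lead in this half-plane is simply connected. Hence the replacement is an isotopy of $G$. Since the rows were disjoint in $Q$, any two of the intervals $[i,k]$ are nested or disjoint. Therefore the new leads have disjoint projections, and the only red crossings are the $r$ old ones in $y\le0$.

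Let the new band be $[-1,f+2]\times[\frac12,2]$. Its end boxes are the parts $x\le\frac12$ and $x\ge f+\frac12$. Its inner boxes are the parts $|x-i|\le\frac25$, where $i$ ranges over the indices. The red part of an inner box is one row, prolonged by parts of its leads, so condition~(2) holds. Between consecutive boxes, the blue part consists of at most $hw$ horizontal segments. The passages lie on the lines $x=k$, where $k$ is the second foot of a row. Such a passage is at a height $i\le k-1$, so it goes under all the blue segments. Thus condition~(1) holds, and $b'\le s+2$, $p'\le s$, $w'\le hw\le(b+q)w$.

The new boxes contain the $c$ crossings of the old boxes, the crossings coming from~(iii), and at most $hw$ crossings on each line $x=i+\frac13$. By~\eqref{eq:P},
\[
c'-c\le w\bigl(P+2h(3P+s)+sh\bigr)\le hw(7P+3s)\le24\,s(p+b)(b+q)w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:colored}]
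We may assume that $n\ge1$. Start with the diagram of Lemma~\ref{lem:start}. Remove its red crossings in $k=\lceil n/L\rceil$ rounds of at most $L$ slidings each, and fold once between consecutive rounds. There are never more than $s$ red segments.

By Lemmas~\ref{lem:start} and~\ref{lem:fold}, every round begins with $b\le2s$ and $q\le p\le2s$. By Lemma~\ref{lem:slide}, it ends with
\[
p+b\le4s\cdot3^L,\qquad b+q\le4s+4sL\le M,\quad\text{where } M=8sL.
\]
Slidings change neither $w$ nor $c$. Hence $w\le M^j$ after the $j$th folding, and this folding increases $c$ by at most $96\,s^2\,3^LM^j$. After the last round $r=0$, so all crossings are mixed. Their number is at most
\[
c+wp\le96\,s^2\,3^L\sum_{j=1}^{k-1}M^j+4s\,3^LM^{k-1}\le200\,s^2\,3^LM^{k-1}.
\]
It remains to note that $k-1<n/L$.
\end{proof}

\subsection*{From colored diagrams to meander diagrams}
The remaining steps have polynomial cost.

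\begin{lem}\label{lem:semi}
Let $G$ be a loopless spatial graph with $e$ edges that has a colored diagram with $N$ crossings, all of them mixed. Then $G$ has a semi-meander diagram with at most $N+N(4N+e)$ crossings.
\end{lem}

\begin{proof}
An edge crosses itself only where its blue arc crosses one of its own two legs. Let $A$ be such a leg, let $v$ be its vertex, and take the self-crossing on $A$ nearest to $v$. Pull a thin finger out of the blue branch along $A$ and past $v$, keeping it immediately above or below $A$ according to the crossing. The self-crossing disappears. The finger crosses twice every strand that crosses the traversed part of $A$, and it crosses once every other leg at $v$. All of these belong to other edges, by the choice of the self-crossing and because $G$ has no loops.

So at most $N$ fingers remove all self-crossings. The only new crossings on legs arise when a finger goes around a vertex, and a finger creates at most one on each leg. Hence a leg never carries more than $2N$ crossings, and each finger creates at most $4N+e$ crossings.
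\end{proof}

\begin{lem}\label{lem:hull}
Let $G$ be a loopless spatial graph with $e$ edges that has a semi-meander diagram with $N$ crossings. Then $G$ has a meander diagram with $O(e^2(N+e))$ crossings, where the implied constant is absolute.
\end{lem}

\begin{proof}
We use the move of \cite[Section~2]{BM18}. Take a small crossing-free star at a vertex. Replace it by simple arcs that join its endpoints to a new position of the vertex, pass over the rest of the diagram, and are stacked one above another in some order. This does not change the spatial graph. Indeed, both stars can be lifted above the rest of the diagram with the height monotone on each arc, and by \cite[Lemma~1]{BM18} such a star in a half-space is isotopic, relative to the boundary plane, to a star of straight segments. We only have to choose the arcs economically.

Place the diagram in the interior of a round disk $\Omega$. Take a topological triangulation of $\Omega$ with $O(N+e)$ triangles that has the diagram in its $1$-skeleton. For the vertices $v$ of $G$, fix small stars, and choose distinct points $v^*\in\dd\Omega$ that are not vertices of the triangulation.

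Let $E$ be an edge with ends $u$ and $v$, and let $p_u,p_v\in E$ be the endpoints of the two stars. Since $E$ is a simple arc, $\Omega\setminus E$ is connected. A shortest chain of triangles gives a simple arc $\alpha$ from $p_u$ to $u^*$ that meets $E$ only at $p_u$ and visits each triangle at most once. The set $\Omega\setminus(E\cup\alpha)$ is also connected, and $\alpha$ cuts each triangle into at most two cells. A shortest chain of cells gives a simple arc $\alpha'$ from $p_v$ to $v^*$ that meets $E\cup\alpha$ only at $p_v$ and visits each triangle at most twice.

Choose these $2e$ arcs so that they cross the sides of the triangles at distinct points outside the stars. Identify each triangle with a round disk and replace the parts of the arcs in it by chords in general position. Disjoint parts remain disjoint. Now any two of the arcs cross at most four times in each triangle, and each arc crosses the old diagram $O(N+e)$ times. Move the vertices one after another to the points $v^*$, using these arcs. Every edge of the resulting diagram is simple, the diagram lies in $\Omega$, and its vertices lie on $\dd\Omega$.
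\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. In case~(a), subdivide every loop by a new vertex. This gives a loopless graph with at most $2n$ edges, and its meander diagrams are meander diagrams of $G$. In case~(b), regard the knot as a graph with one vertex and one edge. In both cases $s\le6n$. Apply Proposition~\ref{pr:colored} with
\[
L=\left\lceil\sqrt{\frac{3n\ln n}{2\ln3}}\,\right\rceil .
\]
Then $\ln(8sL)\le(\frac32+o(1))\ln n$. We obtain a colored diagram with $N$ crossings, all mixed, where
\[
N\le\exp\Bigl(O(\ln n)+L\ln3+\bigl(\tfrac32+o(1)\bigr)\frac{n\ln n}{L}\Bigr)
=\exp\bigl((\kappa+o(1))\sqrt{n\ln n}\bigr).
\]
In case~(a), Lemmas~\ref{lem:semi} and~\ref{lem:hull} give a meander diagram with $O(n^2(N+n)^2)$ crossings. In case~(b), the red part and the blue part are already two simple arcs. Regard them as the edges of a graph whose vertices are the two tips. Lemma~\ref{lem:hull} with $e=2$ then gives a meander diagram with $O(N+1)$ crossings. \qed

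\section{Remarks and comments}\label{sec:remarks}

\subsection{An explicit bound for the straight number}
For knots, Proposition~\ref{pr:colored} reads as follows.

\begin{cor}
For every integer $L\ge1$, a knot with crossing number $n$ has a semi-meander diagram with at most
\[
800\,(n+1)^2\,3^L\bigl(16(n+1)L\bigr)^{n/L}
\]
crossings.
\end{cor}

We have not optimized the constants. This bound overtakes that of~\cite{Bel23} only at a few hundred crossings; for example, it is smaller at $n=400$ with $L=66$.

\subsection{Potholder diagrams}
A knot that has a meander diagram with $N$ crossings has a potholder diagram with at most $(2N-1)^2$ crossings (\cite[proof of Theorem~1.1]{EHLN19}; see also~\cite{Bel23}). Together with Theorem~\ref{th:main}(b), this gives the following.

\begin{cor}
Every knot with crossing number at most $n$ has a potholder diagram with at most $\exp\bigl((2\kappa+o(1))\sqrt{n\ln n}\bigr)$ crossings.
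\end{cor}

\subsection{Diagrams composed of few simple arcs}
Knot diagrams that are unions of $k$ simple arcs were studied in~\cite{Bel18}. For these, the same two operations give a polynomial bound whose degree is sublinear in $k$.

\begin{prop}
If a knot has a diagram with $n\ge2$ crossings that is composed of $k$ simple arcs, then it has a meander diagram with $n^{O(\sqrt k)}$ crossings.
\end{prop}

\begin{proof}
Put the vertex at a common endpoint of two of the arcs, and in Lemma~\ref{lem:start} put the blue arc next to the vertex. Then one leg carries all red crossings, and sliding removes them arc by arc. While the crossings on one of the $k$ arcs are being removed, the branch $\rho$ always belongs to a later arc. So the current arc and the earlier ones acquire no new passages, and these slidings together multiply $p+b$ by at most $2n+1$.

Fold after every $\lceil\sqrt k\,\rceil$ arcs. There are at most $\sqrt k$ foldings. Each round ends with $p+b\le4s(2n+1)^{\lceil\sqrt k\,\rceil}$ and $b+q\le4s(n+1)$, where $s=2n+2$. The count in the proof of Proposition~\ref{pr:colored} gives a semi-meander diagram with $n^{O(\sqrt k)}$ crossings, and Lemma~\ref{lem:hull} applies.
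\end{proof}

\subsection{What remains open}
We do not know whether the bounds of Theorem~\ref{th:main} can be made polynomial. Theorem~\ref{th:loops} concerns closed curves and gives no lower bound for knots or for loopless graphs.

\section{Proof of Theorem~\ref{th:loops}}\label{sec:loops}

Draw the $4$-braid $(\sigma_1\sigma_2^{-1})^{k}$ vertically, with its inverse below it. Close this diagram without further crossings by joining the endpoints $1,2$ and $3,4$ at the top and the endpoints $2,3$ and $1,4$ at the bottom. We obtain an unknot $K_k$, drawn with $4k$ crossings. Let $\ell$ be the line perpendicular to the plane of the diagram that passes between the second and third strands at the middle level.

\begin{thm}[Hass, Snoeyink, Thurston {\cite[Theorem~1]{HST03}}]\label{th:HST}
Every piecewise smooth embedded disk in $\R^3$ bounded by $K_k$ meets $\ell$ in at least $2^{k-1}$ points.
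\end{thm}

In $S^3=\R^3\cup\{\infty\}$, consider the link of two unknots formed by $K_k$ and $A=\ell\cup\{\infty\}$. In the complement of $K_k$, the circle $A$ is isotopic to a circle that surrounds the first two strands at the middle level. So the link has a diagram with $4k+4$ crossings. Put a vertex on each component to obtain a spatial graph $G_k$.

Take a semi-meander diagram of $G_k$ with $N$ crossings. In it, the unknotted loop $K_k$ is a simple closed curve. Hang a vertical annulus from this loop down to a level below the whole link, and close it there with a horizontal disk. The result is an embedded disk bounded by $K_k$. It meets $A$ only at the crossings where $A$ goes under $K_k$, hence in at most $N$ points.

Carry this disk by an ambient isotopy of $S^3$ to the original position of the link. A small isotopy that slides $A$ along itself makes the disk miss $\infty$ without changing the number of intersections. Theorem~\ref{th:HST} now gives $N\ge2^{k-1}$. \qed

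\end{document}
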